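\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\calI{\mathcal{I}}
\def\calT{\mathcal{T}}
\def\un{\boldsymbol{1}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{Near-optimal cyclic rosters for periodic tasks under work rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tasks repeated every week at fixed times have to be shared among identical workers, who are subject to a work rule described by a finite automaton. We compute in polynomial time a cyclic roster, hence a perfectly balanced assignment, whose number of workers exceeds by at most a constant the minimum over all assignments, balanced or not, periodic or not. The constant depends on the rule, but neither on the number of tasks nor on the number of workers.

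An additive error is unavoidable: the problem is NP-complete when each worker is limited to three tasks per week. Equivalently, it is NP-complete to decide whether an interval graph can be partitioned into independent sets of size three. This is the case left open by Bodlaender and Jansen in 1995. When the weekly limit on the number of tasks is part of the input, we give an algorithm with asymptotic approximation ratio one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
How many workers does a weekly timetable require, and how many more are needed to share the work fairly? When the only constraint is that a worker does one thing at a time, both questions are settled. The first goes back to Orlin~\cite{orlin} and to Korst, Aarts, Lenstra, and Wessels~\cite{korst}. The second was raised by Gachet and Meunier~\cite{GM}, who call an assignment {\em balanced} if, in the long run, all workers perform each task equally often. They showed that a balanced assignment with $q$ workers, when it exists, can be given period $q$ and found in polynomial time. Van Lieshout and van Rossum~\cite{LR} then proved that a {\em cyclic roster}, in which everybody follows the same pattern with a shift in time, costs at most one extra worker.

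Actual rosters also obey work rules, such as limits on the number of hours or of tasks in a week. Gachet and Meunier introduced an extended version of their problem for this reason. They proved that a balanced assignment can still be made periodic, with period at most $q^2q!$, but their method for minimizing the number of workers applies only in the absence of rules. With rules, even a single week is not well understood. Limiting each worker to $M$ tasks gives the {\em mutual exclusion scheduling} problem~\cite{BC} on interval graphs. It is a matching problem for $M=2$, and Bodlaender and Jansen~\cite{BJ} proved it NP-complete for every $M\geq 4$. They left the case $M=3$ open; see also Gardi~\cite{gardi}. We know of no later resolution. The approximation algorithms we know of, for this problem and for its versions with working times, guarantee constant factors larger than one~\cite{EL,FMT}.

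We show that, for every rule that a worker can check with a bounded amount of memory, fairness, a short period, and polynomial running time can be obtained together for a bounded number of extra workers. We also settle the case $M=3$, and we give an asymptotic approximation scheme for unbounded $M$. Describing work rules by automata, and turning them into flow formulations, is standard in shift scheduling~\cite{CGQR}. Our first theorem bounds the additive integrality gap of such a formulation.

\subsection{Problem formulation and first results}\label{sec:formulation}
Tasks are described as in~\cite{GM}. Task $i\in[n]$ is an interval $[s_i,e_i)$ with rational endpoints, where $0<e_i\leq 1$ and $0<e_i-s_i\leq 1$. For $r\in\Z_{>0}$, its {\em $r$th occurrence} is $[s_i+r,e_i+r)$, and {\em week} $r$ is $(r,r+1]$. We set $U=\{i\colon s_i\leq 0\}$. The occurrences containing an integer time $r$ are thus the $r$th occurrences of the tasks in $U$. An {\em assignment} to $q$ workers is a map $f\colon[n]\times\Z_{>0}\to[q]$ that never gives two intersecting occurrences to the same worker. It is a {\em cyclic roster} if
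\[
f(i,r+1)\equiv f(i,r)+1 \pmod q\qquad\text{for all $i$ and $r$.}
\]
In a cyclic roster, each worker performs each task exactly once in any $q$ consecutive weeks. It is therefore balanced and has period $q$.

The {\em record} of a worker is the infinite word that lists, in chronological order, a letter $i$ for each occurrence of task $i$ that the worker performs, and a letter $0$ for each positive integer time at which the worker is idle. A {\em rule} with $k$ {\em states} consists of nonempty sets $R_0,R_1,\ldots,R_n\subseteq[k]\times[k]$ of {\em transitions}. A word $w_1w_2\cdots$ is {\em admissible} if there are states $a_0,a_1,\ldots$ with $(a_{\ell-1},a_\ell)\in R_{w_\ell}$ for all $\ell$. An assignment is {\em feasible} if all records are admissible.

We assume that enough rest erases the past: for some positive integer $\rho$, every state can be reached from every state by exactly $\rho$ transitions of $R_0$. The same then holds for any larger number of transitions. We call the smallest such $\rho$ the {\em memory} of the rule. An {\em instance} $\calI$ consists of tasks and a rule, and $\opt(\calI)$ is the smallest number of workers in a feasible assignment. No balancedness or periodicity is required in this minimum. Giving each task to its own team of $\rho+1$ workers in turn shows that $\opt(\calI)\leq(\rho+1)n$.

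Here are some rules of memory one, i.e., with $R_0$ containing all pairs of states.
\begin{itemize}
\item {\em At most $M$ tasks per week}, where a task of $U$ counts both in the week in which it starts and in the week in which it ends. The states are $0,\ldots,M$. We take $R_i=\{(a,a+1)\colon a<M\}$ for $i\notin U$, and $R_i=\{(a,1)\colon a<M\}$ for $i\in U$.
\item {\em At most $H$ hours per week}, when each task uses a whole number of hours in each week it meets. The state is the number of hours worked so far in the week.
\item {\em A task must start at the station where the previous one ended}, except after an idle week-end. The state is the current station.
\end{itemize}
Rules can be combined by taking the product of their sets of states. Every set of weekly schedules in the sense of~\cite{GM} that is closed under the removal of tasks is a rule of memory one, the states being the sets of tasks already finished in the week. A larger memory allows constraints that link successive weeks.

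\begin{theorem}\label{thm:main}
Let $\calI$ be an instance whose rule has $k$ states and memory $\rho$. A feasible cyclic roster with at most
\[
\opt(\calI)+6\rho k^2
\]
workers can be computed in time polynomial in $\rho$ and in the size of $\calI$. The error term $6\rho k^2$ can be replaced by $O\bigl(\rho k\log(2nk)\bigr)$.
\end{theorem}

The sets $R_i$ may differ arbitrarily from one task to another, and the tasks may have arbitrarily many distinct starting and ending times. A consequence of the theorem is that long periods, aperiodicity, and unfairness together never save more than $6\rho k^2$ workers.

\subsection{Special case: a limited number of tasks per week}\label{sec:limit}
An {\em $M$-partition} of a family of intervals is a partition into classes, each made of at most $M$ pairwise disjoint intervals. Consider the rule ``at most $M$ tasks per week,'' and suppose that $U=\varnothing$. The first week of a feasible assignment gives an $M$-partition of the tasks. Conversely, rotating the classes of an $M$-partition among the workers gives a feasible cyclic roster. Feasible assignments, balanced feasible assignments, and $M$-partitions thus have the same minimum size. Our second theorem shows that some error is needed in Theorem~\ref{thm:main}, already with four states.

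\begin{theorem}\label{thm:three}
Deciding whether $3q$ given intervals can be partitioned into $q$ triples of pairwise disjoint intervals is NP-complete. Hence, under the rule ``at most three tasks per week,'' it is NP-hard to decide whether a balanced feasible assignment with $q$ workers exists.
\end{theorem}

The next proposition shows that, for memory one, the error in Theorem~\ref{thm:main} is optimal up to a factor $O(\min\{k,\log(2nk)\})$, both as a structural and as an algorithmic statement.

\begin{proposition}\label{prop:lower}
Consider instances with $k\geq 4$ states and memory one.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{low1} For some such instance, every feasible cyclic roster has at least $\opt(\calI)+k$ workers.
\item\label{low2} It is NP-hard to distinguish between $\opt(\calI)\leq q$ and $\opt(\calI)\geq q+\lfloor k/4\rfloor$.
\end{enumerate}
\end{proposition}

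For the rule ``at most $M$ tasks per week,'' Theorem~\ref{thm:main} gives an error of at most $6(M+1)^2$, which says little when $M$ is large. Our last theorem does not depend on $M$.

\begin{theorem}\label{thm:scheme}
For the rule ``at most $M$ tasks per week,'' with $M$ in the input, there is a randomized polynomial-time algorithm that outputs a feasible cyclic roster whose expected number of workers is at most $\opt(\calI)+O\bigl(\opt(\calI)^{7/8}\bigr)$.
\end{theorem}

\section{Main tools}

\subsection{A linear relaxation}\label{sec:lp}
Let $\sigma_i\in(0,1]$ be the time at which task $i$ starts within a week: $\sigma_i=s_i+1$ if $i\in U$, and $\sigma_i=s_i$ otherwise. We introduce a variable $y_{i,a,b}\geq 0$ for $i\in[n]$ and $(a,b)\in R_i$, and a variable $x_{a,b}\geq 0$ for $(a,b)\in R_0$. Entries with other indices are zero. For a state $a$ and $t\in[0,1]$, set
\[
\In^y_a(t)=\sum_{i\colon e_i\leq t}\sum_b y_{i,b,a}\,,\qquad
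\Out^y_a(t)=\sum_{i\colon \sigma_i\leq t}\sum_b y_{i,a,b}\,,
\]
and define the {\em stock} of state $a$ by
\[
S^{x,y}_a(t)=\sum_b x_{b,a}+\In^y_a(t)-\Out^y_a(t)\,.
\]
We consider the constraints
\begin{equation}\label{eq:lp}
\sum_{a,b}y_{i,a,b}=1\,,\qquad S^{x,y}_a(t)\geq 0\,,\qquad S^{x,y}_a(1)=\sum_b x_{a,b}
\end{equation}
for all $i$, $a$, and $t$. It suffices to take $t$ in the finite set $\Theta$ formed by $0$, $1$, the $\sigma_i$, and the $e_i$. The {\em value} of a solution is $|U|+\sum_{a,b}x_{a,b}$.

\begin{lemma}\label{lem:relax}
The system~\eqref{eq:lp} has a solution of value $\opt(\calI)$.
\end{lemma}

\begin{proof}
Take a feasible assignment with $q=\opt(\calI)$ workers, and fix for each worker a sequence of states showing that its record is admissible. Let $y^r_{i,a,b}\in\{0,1\}$ indicate that the $r$th occurrence of $i$ uses the transition $(a,b)$. Let $x^r_{a,b}$ be the number of workers who are idle at time $r$ and use $(a,b)$ for the corresponding letter $0$. We have $\sum_{a,b}x^r_{a,b}=q-|U|$.

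Put $\tilde y^r_{i,a,b}=y^{r+1}_{i,a,b}$ for $i\in U$, and $\tilde y^r_{i,a,b}=y^r_{i,a,b}$ otherwise. The quantity
\[
\sum_b x^r_{b,a}+\In^{y^r}_a(t)-\Out^{\tilde y^r}_a(t)
\]
is the number of workers who are idle and in state $a$ at time $r+t$. Here, the count is made after the letter $0$ when $t=0$, and before it when $t=1$. This quantity is thus nonnegative, and it equals $\sum_b x^{r+1}_{a,b}$ for $t=1$. Average over $r=1,\ldots,R$. Shifting $r$ by one changes the averages by $O(1/R)$, so any limit point of the averages of $(x^r,y^r)$ as $R\to\infty$ satisfies~\eqref{eq:lp} and has value $q$.
\end{proof}

\subsection{From integer solutions to cyclic rosters}

\begin{lemma}\label{lem:euler}
Let $(x,y)$ be an integer solution of~\eqref{eq:lp} of value $q$. Suppose that all stocks are positive, and that the pairs $(a,b)$ with $x_{a,b}>0$ form a connected graph on $[k]$. Then a feasible cyclic roster with $q$ workers can be computed in time polynomial in $q$ and in the size of $\calI$.
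\end{lemma}

\begin{proof}
Build a directed multigraph on $[k]\times\Theta$ with three kinds of arcs:
\begin{itemize}
\item $S^{x,y}_a(t)$ {\em waiting arcs} from $(a,t)$ to $(a,t')$, for consecutive $t<t'$ in $\Theta$;
\item an arc with letter $i$ from $(a,\sigma_i)$ to $(b,e_i)$, whenever $y_{i,a,b}=1$;
\item $x_{a,b}$ arcs with letter $0$ from $(a,1)$ to $(b,0)$.
\end{itemize}
By the definition of the stocks and the last constraint in~\eqref{eq:lp}, indegrees and outdegrees are equal. The two hypotheses make the graph connected. It has therefore an Eulerian circuit.

Call an arc {\em wrapping} if its letter is in $U\cup\{0\}$. There are $q$ such arcs. Give an arc from $(a,t)$ to $(b,t')$ the duration $t'-t$, increased by one if it is wrapping. An arc with letter $0$ then lasts no time, the arc with letter $i\in[n]$ lasts $e_i-s_i$, and the whole circuit lasts $q$.

Let a traveller follow the circuit forever, in the past and in the future, being at a vertex of the form $(a,0)$ at time $0$. Each vertex $(a,t)$ is visited at times congruent to $t$ modulo $1$. Hence, for each task $i$, there is an integer $r_i$ such that the arc with letter $i$ is traversed exactly during the intervals $[s_i+r,e_i+r)$ with $r\equiv r_i\pmod q$. Each integer time is passed on one wrapping arc, and the traveller is idle at that time precisely when this arc has letter $0$.

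Let worker $j$ copy the traveller with a delay of $j$ weeks, i.e., set $f(i,r)\equiv r-r_i\pmod q$. This is a cyclic roster. The record of each worker is a suffix of the sequence of letters read by the traveller. Waiting arcs do not change the state, so the first coordinates of the visited vertices show that this record is admissible.
\end{proof}

\subsection{Rounding along two orders}
The next lemma rounds $y$ while keeping control of the stocks at all times. It rests on the fact that all transitions of a task share the same starting time and the same ending time. Only two orders are thus involved, however many states there are.

The first bound combines the bit-by-bit rounding of Lov\'asz, Spencer, and Vesztergombi~\cite{LSV} with the alternating-cycle argument showing that two permutations have bounded discrepancy~\cite{spencer}; see also Knuth~\cite{knuth}. The second bound uses the argument of Bohus~\cite{bohus}. Discrepancy of permutations was applied in a similar spirit to bin packing by Eisenbrand, P\'alv\"olgyi, and Rothvo{\ss}~\cite{EPR}.

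\begin{lemma}\label{lem:round}
Let $y\geq 0$ be rational, with $\sum_{a,b}y_{i,a,b}=1$ for all $i$. One can compute in polynomial time a $0/1$ vector $z$, which vanishes wherever $y$ does, such that $\sum_{a,b}z_{i,a,b}=1$ for all $i$, and
\[
|\In^z_a(t)-\In^y_a(t)|\leq\Delta\,,\qquad |\Out^z_a(t)-\Out^y_a(t)|\leq\Delta
\]
for all $a$ and $t$, with $\Delta=2k-1$. The same holds with an integer $\Delta=O(\log(2nk))$.
\end{lemma}

\begin{proof}
We call the quantities $\In^y_a(t)$ and $\Out^y_a(t)$ the {\em prefix sums}.

{\em First bound.} Choose $m$ with $nk\leq 2^m<2nk$. Round each entry of $y$ up or down to a multiple of $2^{-m}$, so that the entries of each task still add up to one. A prefix sum involves at most $nk$ entries, so it changes by at most one.

Suppose now that all entries are multiples of $2^{-j}$, with $j\geq 1$. We make them multiples of $2^{-j+1}$. For each task, the number of entries that are odd multiples of $2^{-j}$ is even. Group them into ordered pairs, which we call {\em items}. We shall give each item $(y_{i,a,b},y_{i,a',b'})$ a sign $\theta=\pm1$, add $\theta 2^{-j}$ to its first entry, and subtract $\theta 2^{-j}$ from its second entry. This preserves nonnegativity and the sum for each task.

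The {\em start type} of this item is $(a,a')$, and its {\em end type} is $(b,b')$. For each start type, sort the items of that type by $\sigma_i$, and match the first with the second, the third with the fourth, and so on. Do the same for each end type, sorting by $e_i$. The union of the two matchings is a bipartite graph, so the signs can be chosen opposite on any two matched items.

With this choice, the signs of the items of a given start type with $\sigma_i\leq t$ add up to $-1$, $0$, or $1$. Only the $2(k-1)$ start types $(a,a')$ and $(a',a)$ with $a'\neq a$ affect $\Out^y_a(t)$. This prefix sum therefore changes by at most $2(k-1)2^{-j}$. The same holds for $\In^y_a(t)$, with the end types. After the steps $j=m,\ldots,1$, the vector is integer, and each prefix sum has changed by at most $1+2(k-1)$ in total.

{\em Second bound.} Let $N$ be the number of fractional entries of $y$. For each state $a$, make a list of the fractional entries $y_{i,a,b}$, sorted by $\sigma_i$, and a list of the fractional entries $y_{i,b,a}$, sorted by $e_i$. The total length of the lists is $2N$. Cut each list into groups of eight consecutive entries, leaving at most seven entries at its end.

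Let the fractional entries vary in $[0,1]$, subject to keeping the sum of each group and the sum for each task. There are at most $N/4$ groups, and at most $N/2$ tasks have a fractional entry. A vertex of the resulting polytope thus has at most $3N/4$ fractional entries. Moving to such a vertex changes each prefix sum by at most seven, since a prefix of a list consists of whole groups and at most seven other entries. Initially $N\leq nk^2$, so $O(\log(2nk))$ repetitions make the vector integer.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1.1}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a solution $(x,y)$ of~\eqref{eq:lp} of minimum value $\lambda$. By Lemma~\ref{lem:relax}, we have $\lambda\leq\opt(\calI)$. Let $z$ and $\Delta$ be given by Lemma~\ref{lem:round}. By the integrality of bipartite flows, we can also compute a nonnegative integer matrix $\bar x$, supported on $R_0$, whose row sums and column sums are those of $x$ rounded up or down. We then have
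\[
|S^{\bar x,z}_a(t)-S^{x,y}_a(t)|\leq 2\Delta+1\qquad\text{for all $a$ and $t$.}
\]
Set $B=2\Delta+2$ and $g_a=S^{\bar x,z}_a(1)-\sum_b\bar x_{a,b}$. The constraints~\eqref{eq:lp} for $(x,y)$ give
\[
S^{\bar x,z}_a(t)\geq 1-B\qquad\text{and}\qquad |g_a|\leq B\,.
\]
Moreover $\sum_a g_a=0$, because $\sum_a\In^z_a(1)=\sum_a\Out^z_a(1)=n$.

We now repair the solution by adding idle weeks. Any two states are joined by a walk of length $\rho$ in $R_0$. Choose $kB$ such walks so that, for each state $a$, exactly $B+g_a$ of them start at $a$ and exactly $B$ of them end at $a$. Choose $k$ more walks of length $\rho$, one from $a$ to $a+1$ for each $a$ (modulo $k$). Let $x'_{a,b}$ be $\bar x_{a,b}$ plus the number of times these walks use the transition $(a,b)$.

At least $B$ walks end at $a$, so $S^{x',z}_a(t)\geq S^{\bar x,z}_a(t)+B\geq 1$. In total, the walks leave $a$ exactly $g_a$ times more than they enter it, so
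\[
S^{x',z}_a(1)-\sum_b x'_{a,b}=g_a-g_a=0\,.
\]
Thus $(x',z)$ is an integer solution of~\eqref{eq:lp} with positive stocks. The last $k$ walks make the support of $x'$ connected. The value of $(x',z)$ is at most
\[
\lambda+k+\rho k(B+1)\leq\opt(\calI)+\rho k(2\Delta+4)\,.
\]
Lemma~\ref{lem:euler} turns $(x',z)$ into a feasible cyclic roster. For $\Delta=2k-1$, the error is at most $\rho k(4k+2)\leq 6\rho k^2$. The other value of $\Delta$ gives the second bound.
\end{proof}

\section{Proofs of Theorem~\texorpdfstring{\ref{thm:three}}{1.2} and Proposition~\texorpdfstring{\ref{prop:lower}}{1.3}}

We reduce from three-dimensional matching, which is NP-complete~\cite{karp}. Its input is a set $\calT\subseteq A\times B\times C$, where $A$, $B$, and $C$ are disjoint copies of $[m]$. The question is whether $\calT$ contains a {\em perfect matching}, i.e., a subset covering every element exactly once. The {\em degree} $\deg(\cdot)$ of an element is the number of triples containing it, and we may assume that all degrees are positive.

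Three disjoint intervals leave two gaps between them. The idea is to measure the first gap with one clock and the second gap with another. The two clocks will be set so that all gaps are forced to have measure zero.

\subsection{The construction}
A {\em date} is a point $p=(\Lambda(p),\Gamma(p))$ of $\Z^2$, and its {\em mirror} is $p'=(-\Gamma(p),-\Lambda(p))$. Let $L=10m^3$. For $a,b,c\in[m]$, write $\nu=cm^2-bm+a$, and define
\begin{align*}
r_a&=(-3L+a,\ -7L)\,, & u_{ab}&=(-2L+bm-a,\ -5L+bm)\,,\\
v_{abc}&=(-L+\nu,\ -3L+cm^2)\,, & w_{abc}&=(L-2\nu,\ -\nu)\,.
\end{align*}
We use these dates, the mirrors $v'_{abc}$, $u'_{ab}$, $r'_a$, and the two dates $\bot=(-9L,-9L)$ and $\top=(9L,9L)$.

These dates are totally ordered by the coordinatewise order. Indeed, up to an error of at most $L/5$ in each coordinate, the seven families $r,u,v,w,v',u',r'$ lie at $L$ times
\[
(-3,-7),\ (-2,-5),\ (-1,-3),\ (1,0),\ (3,1),\ (5,2),\ (7,3)\,,
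\]
and this sequence increases strictly in both coordinates. The families $r$ and $w$ are clearly chains. The number $bm-a\in[(b-1)m,\,bm-1]$ determines $(a,b)$ and is larger for larger $b$, so the family $u$ is a chain. The number $\nu\in[(c-1)m^2+1,\,cm^2]$ determines $(a,b,c)$ and is larger for larger $c$, so the family $v$ is a chain. Finally, taking mirrors reverses the order.

We place the date $p$ at the point $\Lambda(p)+\Gamma(p)$ of the real line. Both $\Lambda$ and $\Gamma$ are then nondecreasing along the line. Let $\hat u_b$ be the last of the dates $u_{ab}$ with $a\in[m]$. Let $\hat v_c$ be the last of the dates $v_{abc}$ with $a,b\in[m]$.

Each triple $\tau=(a,b,c)\in\calT$ gives six {\em inner} half-open intervals $I^1_\tau,\ldots,I^6_\tau$, which join consecutive terms of the sequence
\[
r_a<u_{ab}<v_{abc}<w_{abc}<v'_{abc}<u'_{ab}<r'_a\,.
\]
Each element gives as many {\em outer} intervals as its degree:
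\begin{itemize}
\item for $a\in A$, one copy of $[\bot,r_a)$ and $\deg(a)-1$ copies of $[r'_a,\top)$;
\item for $b\in B$, one copy of $[\hat u_b,\top)$ and $\deg(b)-1$ copies of $[\bot,\hat u'_b)$;
\item for $c\in C$, one copy of $[\bot,\hat v'_c)$ and $\deg(c)-1$ copies of $[\hat v_c,\top)$.
\end{itemize}
There are $9|\calT|$ intervals in total. A {\em solution} is a partition of them into triples of pairwise disjoint intervals. We call these triples {\em classes}.

\begin{lemma}\label{lem:yes}
If $\calT$ contains a perfect matching, then there is a solution.
\end{lemma}

\begin{proof}
For $\tau=(a,b,c)$ in the matching, form the classes
\[
\{[\bot,r_a),\,I^1_\tau,\,[\hat u_b,\top)\}\,,\qquad\{I^2_\tau,I^3_\tau,I^4_\tau\}\,,\qquad\{[\bot,\hat v'_c),\,I^5_\tau,\,I^6_\tau\}\,.
\]
For $\tau=(a,b,c)$ not in the matching, form the classes
\[
\{I^1_\tau,\,I^2_\tau,\,[\hat v_c,\top)\}\,,\qquad\{I^3_\tau,I^4_\tau,I^5_\tau\}\,,\qquad\{[\bot,\hat u'_b),\,I^6_\tau,\,[r'_a,\top)\}\,.
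\]
The intervals of each class are disjoint because $u_{ab}\leq\hat u_b$ and $v_{abc}\leq\hat v_c$, and thus $\hat u'_b\leq u'_{ab}$ and $\hat v'_c\leq v'_{abc}$. Each element lies in exactly one triple of the matching, so the outer intervals are used with the right multiplicities.
\end{proof}

\subsection{Recovering a matching}
In a solution, every interval is the {\em first}, the {\em middle}, or the {\em last} interval of its class. An interval starting at $\bot$ is necessarily first, and an interval ending at $\top$ is necessarily last.

\begin{lemma}\label{lem:tight}
In every solution, no interval $I^1_\tau$, $I^2_\tau$, or $I^3_\tau$ is last. Moreover, each class $[p_1,p_2)<[p_3,p_4)<[p_5,p_6)$ satisfies $\Lambda(p_2)=\Lambda(p_3)$ and $\Gamma(p_4)=\Gamma(p_5)$.
\end{lemma}

\begin{proof}
Define the {\em gain} of an interval $[p,\tilde p)$ as $-\Lambda(\tilde p)$ if it is first, $\Lambda(p)-\Gamma(\tilde p)$ if it is middle, and $\Gamma(p)$ if it is last. The total gain of a class is
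\begin{equation}\label{eq:gain}
\bigl(\Lambda(p_3)-\Lambda(p_2)\bigr)+\bigl(\Gamma(p_5)-\Gamma(p_4)\bigr)\,,
\end{equation}
and both terms are nonnegative.

The possible gains of the inner intervals of $\tau=(a,b,c)$ are as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccc}
 & \text{first} & \text{middle} & \text{last}\\ \hline
I^1_\tau & 2L+a-bm & 2L+a-bm & -7L\\
I^2_\tau & L-\nu & L-\nu & -5L+bm\\
I^3_\tau & -L+2\nu & -L+2\nu & -3L+cm^2\\
I^4_\tau & -3L+cm^2 & -\nu & -\nu\\
I^5_\tau & -5L+bm & L-\nu & L-\nu\\
I^6_\tau & -7L & 2L+a-bm & 2L+a-bm
\end{array}
\]
In each row, the two equal entries are strictly larger than the remaining one. The row maxima add up to $5L+a-bm-cm^2$.

Each outer interval has gain $3L-a$, $-5L+bm$, or $-3L+cm^2$, according to whether it comes from $a\in A$, $b\in B$, or $c\in C$. The number of outer intervals of an element is its degree, so the total gain of the outer intervals is
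\[
\sum_{(a,b,c)\in\calT}\bigl(-5L-a+bm+cm^2\bigr)\,.
\]
The total gain of all intervals is therefore at most zero. By~\eqref{eq:gain}, it is also at least zero. Hence, each inner interval attains the maximum of its row, and both terms in~\eqref{eq:gain} vanish for every class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The problem is in NP, and the construction takes polynomial time. In view of Lemma~\ref{lem:yes}, it remains to obtain a perfect matching from a solution.

By Lemma~\ref{lem:tight}, for each value of $\Lambda$, the first intervals ending at a date with this value are as many as the middle intervals starting at such a date. Likewise, for each value of $\Gamma$, the middle intervals ending at a date with this value are as many as the last intervals starting at such a date. We use this four times, keeping in mind that $I^1_\tau$, $I^2_\tau$, and $I^3_\tau$ are never last.
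\begin{enumerate}[label=(\roman*)]
\item\label{c1} The value $\Lambda(r_a)$ is taken only at $r_a$, where exactly one interval ends, and this interval is first. So $I^1_\tau$ is middle for exactly one triple $\tau$ containing $a$.
\item\label{c2} The value $\Gamma(\hat u_b)$ is taken only at the dates $u_{ab}$. The only last interval starting at such a date is $[\hat u_b,\top)$. So $I^1_\tau$ is middle for exactly one triple $\tau$ containing $b$.
\item\label{c3} The value $\Lambda(u_{ab})$ is taken only at $u_{ab}$. Among the triples containing both $a$ and $b$, those with $I^1_\tau$ first are thus as many as those with $I^2_\tau$ middle. Taking complements, those with $I^1_\tau$ middle are as many as those with $I^2_\tau$ first.
\item\label{c4} The value $\Gamma(\hat v_c)$ is taken only at the dates $v_{abc}$. The last intervals starting at such a date are the $\deg(c)-1$ copies of $[\hat v_c,\top)$. So $I^2_\tau$ is middle for $\deg(c)-1$ of the triples containing $c$, and it is first for exactly one of them.
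\end{enumerate}
Consider the triples $\tau$ for which $I^2_\tau$ is first. They cover each element of $A\cup B$ exactly once by~\ref{c1}, \ref{c2}, and~\ref{c3}, and each element of $C$ exactly once by~\ref{c4}. They form a perfect matching.

For the second statement, rescale the intervals into $(0,1)$, take $q=3|\calT|$, and use the observation opening Section~\ref{sec:limit}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For~\ref{low1}, take $k$ tasks equal to $[-1/4,1/4)$, with $R_i=\{(i,i)\}$ for $i\in[k]$. Giving each task permanently to one worker shows that $\opt(\calI)=k$. In a cyclic roster with $q$ workers, a record is periodic, with $q$ letters per period. Each task appears once per period, and two different tasks must be separated by a letter $0$. Hence $q\geq 2k$.

For~\ref{low2}, take $\lfloor k/4\rfloor$ copies of the instance of Theorem~\ref{thm:three}, each with its own four states, and let $R_0$ contain all pairs. In any week, a worker performs at most three tasks, all from the same copy. The optimum is thus $\lfloor k/4\rfloor$ times the optimum of one copy.
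\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:scheme}}{1.4}}

In this section, the rule is ``at most $M$ tasks per week.'' We first reduce the problem to a single week. The {\em pieces} of $\calI$ are the intervals $[s_i,e_i)$ for $i\notin U$, together with a {\em head} $[0,e_i)$ and a {\em tail} $[s_i+1,2)$ for each $i\in U$. The first week of a feasible assignment gives an $M$-partition of the pieces. They have therefore an $M$-partition with at most $\opt(\calI)$ classes. The converse holds up to one worker, which extends the bound of~\cite{LR} to this rule.

\begin{lemma}\label{lem:plusone}
From an $M$-partition of the pieces with $Q$ classes, a feasible cyclic roster with at most $Q+1$ workers can be computed in polynomial time.
\end{lemma}

\begin{proof}
A class contains at most one head and at most one tail. For each $i\in U$, draw an arc from the class containing the tail of $i$ to the class containing the head of $i$. The classes then form disjoint paths and cycles.

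Suppose that there are $c\geq 1$ cycles. Pick one head in each of them, and number these heads $h_1,\ldots,h_c$ by nondecreasing ending time. Write the class of $h_j$ as $\{h_j\}\cup C_j$, with $h_j\notin C_j$. Replace these $c$ classes by
\[
C_1\,,\quad\{h_1\}\cup C_2\,,\quad\ldots\,,\quad\{h_{c-1}\}\cup C_c\,,\quad\{h_c\}\,.
\]
This is still an $M$-partition, since $h_j$ ends no later than $h_{j+1}$. It has one more class, and the cycles have become a single path.

Concatenate all the paths into a cyclic sequence of classes. In this sequence, a class contains the tail of $i$ if and only if the next one contains the head of $i$. Let worker $j$ perform, in week $r$, the class whose index is $r-j$ modulo the number of classes. This is a feasible cyclic roster.
\end{proof}

Theorem~\ref{thm:scheme} follows from Lemma~\ref{lem:plusone} and the next lemma. The difficulty is that an exact counter has too many states. We replace it by a counter that is incremented at random, an idea that goes back to Morris~\cite{morris}. The coins are tossed only after the rounding, so that the rounding cannot bias them.

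\begin{lemma}\label{lem:scheme}
There is a randomized polynomial-time algorithm that, given $M$ and a family of intervals, outputs an $M$-partition with $\chi+O(\chi^{7/8})$ classes in expectation, where $\chi$ is the minimum number of classes.
\end{lemma}

\begin{proof}
Denote the intervals by $[s_i,e_i)$, $i\in[n]$. After rescaling, they lie in $(0,1)$, and we view them as tasks. Let $\omega$ be their {\em load}, i.e., the largest number of them sharing a point. Coloring the intervals with $\omega$ colors and cutting each color class into parts of size at most $M$ gives
\begin{equation}\label{eq:greedy}
\text{an $M$-partition with at most $\omega+n/M$ classes.}
\end{equation}
Hence $\ell\leq\chi\leq 2\ell$, where $\ell=\max\{\omega,n/M\}$. Set
\[
J=\lceil\ell^{1/8}\rceil\,,\qquad\varepsilon=1/J\,,\qquad K=J^3\,.
\]
If $J<8$, then $\ell$ is bounded and~\eqref{eq:greedy} suffices. If $M\leq K$, then Theorem~\ref{thm:main} gives an error $O(K^2)=O(\ell^{3/4})$. We assume from now on that $J\geq 8$ and $M>K$, and we set $p=K/((1+\varepsilon)M)$.

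Each worker has a {\em level}. After each task, the worker tosses a coin that succeeds with probability $p$, and goes up one level in case of success. A worker who reaches level $K$ retires. The number $N$ of tosses needed to get $K$ successes satisfies $\E N=(1+\varepsilon)M$ and $\operatorname{Var}N\leq K/p^2$. The variable $X=(N-\E N)/M$ thus satisfies
\begin{equation}\label{eq:var}
\E X^2\leq 4\varepsilon^3\,,\qquad\text{and so}\qquad\Pr(N<M)\leq\Pr(|X|\geq\varepsilon)\leq 4\varepsilon\,.
\end{equation}

\smallskip
{\em Step 1: a linear program.} We minimize $\mu$ over the variables $\mu\geq0$ and $y_{i,a}\geq 0$, for $i\in[n]$ and $0\leq a<K$. The constraints are $\sum_a y_{i,a}=1$ for all $i$ and
\begin{equation}\label{eq:lp2}
\sum_{i\colon s_i\leq t}y_{i,a}\leq\mu\,\un(a=0)+\sum_{i\colon e_i\leq t}\bigl((1-p)y_{i,a}+p\,y_{i,a-1}\bigr)
\end{equation}
for all $a$ and $t$, with the convention $y_{i,-1}=0$.

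We claim that the minimum is at most $(1+8\varepsilon)\chi$. Take an optimal $M$-partition. Give each class to a worker of level $0$, and whenever a worker retires before the class is finished, let a new worker of level $0$ take over. By~\eqref{eq:var}, each worker is replaced with probability at most $4\varepsilon$. The expected number $\mu$ of workers is thus at most $\chi/(1-4\varepsilon)\leq(1+8\varepsilon)\chi$. Let $y_{i,a}$ be the probability that task $i$ is started at level $a$. A worker who starts a task at level $a$ either has just finished a task that left it at level $a$, or is new and $a=0$. The coin tossed after a task is independent of the level at which that task was started. Taking expectations gives~\eqref{eq:lp2}.

\smallskip
{\em Step 2: rounding, then tossing.} Apply Lemma~\ref{lem:round} to an optimal solution, with $K$ states and with $y_{i,a}$ as the weight of the transition $(a,a)$. We get a $0/1$ vector $z$, i.e., a level $a_i$ for each task $i$. This vector satisfies~\eqref{eq:lp2} up to an error of $4K$.

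Sweep the time axis, treating ends before starts in case of ties. When task $i$ starts, give it to an idle worker of level $a_i$. If there is none, hire a new worker and declare its level to be $a_i$. When task $i$ ends, its worker reads the next coin $\xi_i\in\{0,1\}$ of a private sequence of independent coins, and moves to level $a_i+\xi_i$. Each $\xi_i$ is a coin that has not been read before, so the $\xi_i$ are independent, with mean $p$.

Workers are hired only when needed. The number of those hired at level $a$ is therefore
\[
\max_t\Bigl(\sum_{i\colon s_i\leq t}z_{i,a}-\sum_{i\colon e_i\leq t}\bigl((1-\xi_i)z_{i,a}+\xi_i z_{i,a-1}\bigr)\Bigr)\leq\mu\,\un(a=0)+4K+D_a+D_{a-1}\,,
\]
where $D_a=\max_t\bigl|\sum_{i\colon e_i\leq t}(\xi_i-p)z_{i,a}\bigr|$ and $D_{-1}=0$. Doob's inequality gives $\E D_a^2\leq 4p\sum_i z_{i,a}$. By the Cauchy--Schwarz inequality, $\sum_a\E D_a\leq 2\sqrt{Kpn}\leq 2K\sqrt\ell$. The total number $Q$ of workers thus satisfies
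\[
\E Q\leq(1+8\varepsilon)\chi+4K^2+4K\sqrt\ell=\chi+O(\ell^{7/8})\,.
\]

\smallskip
{\em Step 3: splitting the very large classes.} The tasks of each worker form a class of disjoint intervals. The $j$th hired worker performs at most $N_j$ tasks, where $N_j$ is the position of the $K$th success in its private sequence. Whether a $j$th worker is ever hired depends only on the sequences of the previous workers, and is thus independent of $N_j$.

Cut every class with more than $(1+2\varepsilon)M$ tasks into as few classes of size at most $M$ as possible. For the $j$th worker, this creates at most $N_j/M$ additional classes. When $N>(1+2\varepsilon)M$, we have $X>\varepsilon$, and so $N/M\leq 2+X\leq 3X^2/\varepsilon^2$. By~\eqref{eq:var}, the expected number of additional classes is at most $12\varepsilon\,\E Q$. We now have $Q'$ classes, with $\E Q'\leq\chi+O(\ell^{7/8})$, each of size at most $M+g$, where $g=\lfloor 2\varepsilon M\rfloor$.

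\smallskip
{\em Step 4: trimming.} Let $h=\lfloor J/2\rfloor$, so that $hg\leq M$. In each class with more than $M$ tasks, fix $h$ disjoint runs of $g$ consecutive tasks. Remove one of these runs, chosen uniformly and independently. All classes now have size at most $M$.

The {\em span} of a run is the interval from its first start to its last end. The spans of the runs of one class are disjoint. Given $t$, the number of removed runs whose span contains $t$ is thus a sum of at most $Q'$ independent indicators, each of mean at most $1/h$. Its maximum over $t$ is attained at the left endpoint of one of at most $JQ'$ spans. By the maximal form of Hoeffding's inequality, the expected load of the removed tasks, given the classes, is at most
\[
Q'/h+\sqrt{Q'\ln(JQ')}\leq Q'/h+\varepsilon Q'+J\ln(JQ')\,.
\]
At most $2\varepsilon MQ'$ tasks have been removed. Applying~\eqref{eq:greedy} to them adds, in expectation, at most $O(\varepsilon\,\E Q')+J\ln(J\,\E Q')=O(\ell^{7/8})$ classes. Since $\ell\leq\chi$, this completes the proof.
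\end{proof}

\section{Concluding remarks}

\subsection{The quality of the linear relaxation}
The proof of Theorem~\ref{thm:main} compares the roster with the optimal value of~\eqref{eq:lp}. The additive integrality gap of this relaxation is therefore at most $6\rho k^2$, even though the relaxation ignores the connectivity requirement of a cyclic roster. We have not tried to optimize the constant.

\subsection{Working hours with arbitrary durations}
Suppose that the weekly limit is $H$, and that every task lasts between $H/m$ and $H$, for some integer $m$. Let $0<\varepsilon\leq 1/2$. Round down to a multiple of $\varepsilon H/m$ the time that each task uses in each week it meets. This relaxes the limit, and it gives a rule of memory one with at most $m/\varepsilon+1$ states. Under the rounded rule, a week contains at most $2m$ whole tasks and two partial ones. Theorem~\ref{thm:main} thus gives a cyclic roster in which nobody works more than $(1+4\varepsilon)H$ in a week. It has at most $O(m^2/\varepsilon^2)$ more workers than the best assignment respecting the limit $H$.

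\subsection{Open questions}
For rules of memory one, the best possible error in Theorem~\ref{thm:main} that is independent of $n$ lies between $k$ and $6k^2$. We have not determined its order of growth. For the rule ``at most $M$ tasks per week,'' we do not know whether an additive error independent of both $M$ and $\opt(\calI)$ can be achieved in polynomial time.

\end{document}
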